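\documentclass{article}

\usepackage[a4paper,margin=80pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Maximin Shares in Hereditary Set Systems:\\
Improved Existence and the Threshold for Efficient Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study maximin share (MMS) allocations of indivisible items when a bundle is
worth as much as its most valuable independent subset in a hereditary set
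system. For $n$ agents, Hummel showed that an $n/(2n-1)$ fraction of the MMS can
always be guaranteed, and that a $2/5$ fraction can be found in polynomial time
with valuation oracles. We improve both results. For every $n \ge 3$, we prove
that an $(n-1)/(2n-3)$-approximate MMS allocation exists. For three agents this
ratio is $2/3$, which is optimal. We then determine the threshold for efficient
algorithms. For every fixed $\epsilon > 0$, the ratio $(1-\epsilon)n/(2n-1)$ can
be achieved in polynomial time, whereas $(1+\epsilon)n/(2n-1)$ requires
exponentially many queries, even for identical agents. We obtain matching bounds
for approximate oracles of any constant accuracy, and with them better
algorithms for budget and interval scheduling constraints.
\end{abstract}

\section{Introduction}

When indivisible items are divided among $n$ agents, it may be impossible to
give everyone a proportional share. The \emph{maximin share} (MMS) of Budish
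\cite{Budish} is a weaker benchmark. It is the value an agent can secure by
splitting the items into $n$ bundles and keeping the worst. Even this benchmark
cannot always be met under additive valuations \cite{KPW}, so one asks for the
largest fraction of it that can be promised to all agents. For additive
valuations, a fraction of $7/9$ can be found in polynomial time \cite{HZ}.

In many applications an agent cannot use every combination of items. The items
may exceed her budget, conflict with each other, or be jobs that do not fit into
one schedule. In each case, a subset of a usable set is again usable. Li and
Vetta \cite{LV} modelled this by \emph{hereditary set system valuations}, under
which an agent values a bundle by its best usable subset. They gave a
polynomial-time $11/30$-approximation algorithm that accesses the valuations
through oracles.

Hummel \cite{Hummel} proved that an $n/(2n-1)$-approximate MMS allocation always
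exists in this model, and that no ratio above $2/3$ can be guaranteed for any $n
\ge 2$. He also gave a polynomial-time $2/5$-approximation algorithm. To our
knowledge, these bounds have not been improved. They leave two gaps, both posed
as open problems in \cite{Hummel}. One is between the bounds on existence, for
every $n \ge 3$. The other is between what exists and what can be computed.

\subsection{Contributions}

We narrow the first gap for every $n \ge 3$ and close it for $n = 3$. We close
the second gap up to an arbitrarily small error. The results are summarised in
\cref{tab:results}.

In \cref{sec:existence} we show that an $(n-1)/(2n-3)$-approximate MMS
allocation exists whenever $n \ge 3$. This raises the guarantee from $3/5$ to
the optimal $2/3$ for three agents, and from $4/7$ to $3/5$ for four. The new
bound still tends to $1/2$ as $n$ grows, and we have not been able to decide
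whether a larger constant holds for all $n$.

In \cref{sec:approximation} we consider oracles that return an independent
subset worth at least a $\beta$ fraction of the queried bundle. Let
\begin{equation}\label{eq:rho}
    \rho = \rho(n,\beta) = \frac{1}{1/\beta + 1 - 1/n}.
\end{equation}
Then $\rho(n,1) = n/(2n-1)$, and $\rho(n,\beta) > \beta/(1+\beta)$ for every
$n$. For fixed $\epsilon$ and $\beta$, we find a $(1-\epsilon)\rho$-approximate
MMS allocation with independent bundles in polynomial time. We also show that
the ratio $(1+\epsilon)\rho$ requires exponentially many queries. With exact
oracles, the algorithm thus improves $2/5$ to $1/2 - \epsilon$, and no constant
above $1/2$ is possible. For each $n \ge 3$, our existence guarantee is strictly
larger than the ratio attainable with polynomially many queries.

\begin{table}[t]
    \centering
    \begin{tabular}{lllll}
        \toprule
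        & \multicolumn{2}{c}{\textbf{Lower Bound}}
        & \multicolumn{2}{c}{\textbf{Upper Bound}} \\
        & Earlier & New & Earlier & New \\
        \midrule
        \textbf{Existence}, $n = 3$ & $3/5$ & $2/3$ & $2/3$ & -- \\
        \textbf{Existence}, $n \ge 4$ & $n/(2n-1)$ & $(n-1)/(2n-3)$ & $2/3$ & -- \\
        \textbf{Approximation}, exact & $2/5$ & $1/2-\epsilon$ & $2/3$ & $1/2$ \\
        \textbf{Approximation}, accuracy $\beta$ & $\beta/(1+3\beta/2)$
            & $\beta/(1+\beta)-\epsilon$ & -- & $\beta/(1+\beta)$ \\
        \bottomrule
    \end{tabular}
    \caption{Guarantees under hereditary set system valuations. The earlier
    bounds are stated in \cite{Hummel}, where the upper bound on approximation
    assumes $\mathrm{P} \neq \mathrm{NP}$. The new bounds are
    \cref{thm:existence,thm:queries,thm:algorithm}. The last two rows concern
    arbitrary $n$, and the last row concerns allocations with independent
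    bundles.}
    \label{tab:results}
\end{table}

\Cref{sec:entitled} extends the algorithm to nested set systems. In
\cref{sec:constraints} we improve the polynomial-time guarantee from $2/5$ to
$1/2-\epsilon$ for budget constraints, and from $2/7$ to $1/3-\epsilon$ for
interval scheduling constraints.

\subsection{Additional Related Work}

Hereditary set system valuations are fractionally subadditive (XOS). For XOS
valuations, Li and Sun \cite{LS} recently proved a guarantee of $5/16$, and no
guarantee can exceed $1/2$ \cite{Ghodsi}. The ratio $1/2$ is known for XOS
valuations with binary marginals \cite{CLLZ}, and for up to four agents with
subadditive valuations \cite{CCMS}. Under quotas on categories of items, the
ratio $n/(2n-1)$ can be achieved in polynomial time \cite{KI}.

Several of our tools come from earlier work. The lone divider method with
envy-free matchings is due to Aigner-Horev and Segal-Halevi \cite{AS}, and Hummel
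\cite{Hummel} applied it with independent bundles. Our algorithm keeps his
division of the bundle construction into two phases, as well as the gradual
lowering of MMS estimates used in \cite{LV,Hummel}. In the second phase we
replace his matching step by the local search for set packing of Hurkens and
Schrijver \cite{HS}. We need a new, weighted analysis of that search, whose
layers resemble the alternating trees of Haxell \cite{Haxell}. The query bound
uses the standard technique of hiding a random partition; see, e.g., \cite{MSV}.

\section{Preliminaries}

An instance has a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$
has a valuation function $v_i : 2^M \to \mathbb{R}_{\ge 0}$, and her maximin
share is
\[
    \mu_i = \max_{(P_1,\dots,P_n)} \min_j v_i(P_j),
\]
where the maximum is over the partitions of $M$ into $n$ bundles. A
\emph{partial allocation} assigns pairwise disjoint bundles $A_1,\dots,A_n$ to
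the agents. It is an \emph{$\alpha$-approximate MMS allocation} if $v_i(A_i) \ge
\alpha\mu_i$ for every $i$. Our valuations are monotone, so leftover items can
be handed out arbitrarily if the bundles need not be independent.

\subsection{Hereditary Set System Valuations}

Let $\cF$ be a non-empty family of subsets of $M$ that is closed under taking
subsets. Its members are called \emph{independent}. Agent $i$ gives each item
$g$ a weight $w_i(g) \ge 0$. We write $w_i(S) = \sum_{g \in S} w_i(g)$, and let
\[
    v_i(B) = \max\{w_i(S) : S \subseteq B,\ S \in \cF\}.
\]
We assume that $w_i(g) = 0$ if $\{g\} \notin \cF$, which does not change $v_i$.
By the definition of $\mu_i$, there are $n$ pairwise disjoint independent sets
that each have $w_i$-weight at least $\mu_i$.

Algorithms are given the weights and an \emph{oracle of accuracy $\beta \in
(0,1]$}. On input $i$ and $B$, it returns in polynomial time an independent set
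$T \subseteq B$ with $w_i(T) \ge \beta v_i(B)$. An \emph{exact} oracle, which
returns the number $v_i(B)$, is equivalent to an oracle of accuracy $1$ up to
$O(m)$ queries per call \cite[Lemma~2.1]{Hummel}.

\begin{lemma}[\cite{LV}]\label{lem:estimate}
    Let $u_i$ be the $n$-th largest item weight of agent $i$, with $u_i = 0$ if
    $m < n$. Then $u_i \le \mu_i \le m u_i$.
\end{lemma}

Indeed, the $n$ heaviest items can be put in different bundles, and every
partition has a bundle that avoids the $n-1$ heaviest items.

\subsection{Lone Divider}\label{sec:divider}

Consider a bipartite graph between agents and bundles. A matching is
\emph{envy-free} if no unmatched agent is adjacent to a matched bundle.

\begin{lemma}[\cite{AS}]\label{lem:matching}
    If a bipartite graph has $r \ge 1$ agents, and at least $r$ bundles are
    adjacent to some agent, then it has a non-empty envy-free matching. Such a
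    matching can be found in polynomial time.
\end{lemma}

The \emph{lone divider algorithm} is given a target $x_i$ for each agent and
proceeds in rounds. Suppose that $r$ agents are waiting. One of them, the
\emph{divider}, cuts $r$ disjoint independent bundles from the unassigned items,
each meeting her target. Each waiting agent is joined to the bundles that meet
her own target, and bundles are assigned along a non-empty envy-free matching.
The divider is adjacent to every bundle, so she is matched. Each assigned bundle
has weight less than $x_i$ for every agent $i$ who is still waiting.

\section{Existence}\label{sec:existence}

With targets of $(n-1)\mu_i/(2n-3)$, the counting argument of \cite{Hummel}
serves all agents but one. We show that if the last agent could never be served,
the earlier rounds would be so rigid that changing a single bundle gives a
contradiction.

\begin{theorem}\label{thm:existence}
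    Every instance with hereditary set system valuations and $n \ge 3$ agents
    has an $(n-1)/(2n-3)$-approximate MMS allocation with independent bundles.
\end{theorem}

We may assume that every MMS is positive. If all are zero there is nothing to
prove, and otherwise an agent with MMS zero can be given the weights of an agent
with positive MMS. Let $\sigma = n-2$, and scale the weights so that $\mu_i =
2\sigma+1$. Fix for each agent $n$ disjoint independent sets of weight at least
$2\sigma+1$, called her \emph{parts}. Lower her weights so that each part weighs
exactly $2\sigma+1$. Every set assigned below is a subset of some part, and is
therefore independent.

Agent $i$ \emph{accepts} such a set $S$ if $w_i(S) \ge \sigma+1$, and
\emph{rejects} it otherwise. A \emph{solution} assigns disjoint accepted sets to
all $n$ agents, and it suffices to show that one exists. A set $X$ \emph{kills}
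a part $P$ of agent $i$ if $w_i(P \cap X) > \sigma$. If $X$ does not kill $P$,
then $i$ accepts the \emph{remainder} $P \setminus X$.

We begin with three agents, for whom the general argument does not apply.

\begin{lemma}\label{lem:three}
    If $n = 3$, there is a solution.
\end{lemma}

\begin{proof}
    Suppose not. Here $\sigma = 1$, so a subset of a part that kills two parts
    of an agent is accepted by that agent.

    Let $a, b, c$ be the agents in any order, and let $S$ be a subset of a part
    of $b$ that is accepted by $a$. We claim that
    \begin{equation}\label{eq:spared}
        \text{if $S$ does not kill a part $R$ of $c$, then $b$ accepts $R
        \setminus S$.}
    \end{equation}
    Otherwise, $R \setminus S$ kills at most one part of $b$. It then spares a
    part $Q$ of $b$ that is disjoint from $S$, and giving $S$, $Q \setminus R$
    and $R \setminus S$ to $a$, $b$ and $c$ is a solution.

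    If $S$ spared two parts $R, R'$ of $c$, then by \eqref{eq:spared} the sets
    $S$, $R \setminus S$ and $R' \setminus S$ would form a solution. So $S$
    kills two parts of $c$, and $c$ accepts $S$. Exchanging $a$ and $c$ shows
    that $S$ also kills two parts of $a$.

    Call a part \emph{shared} if an agent other than its owner accepts it. We
    have just seen that both other agents then accept it. No agent has two
    shared parts, since her three parts would form a solution.

    Suppose that $b$ has a shared part. Let $S_b$ be a minimal subset of it that
    is accepted by $a$, or equivalently by $c$. The set $S_b$ kills two parts of
    $c$, and $c$ accepts its intersection with their union. By minimality, $S_b$
    lies in this union. The third part of $c$ is thus disjoint from $S_b$, and it
    is shared by \eqref{eq:spared}. The same holds for $a$. Hence every agent has
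    exactly one shared part, and $S_b$ avoids the shared parts of $a$ and $c$.
    Define $S_a$ and $S_c$ in the same way. The three sets are pairwise
    disjoint, and giving $S_b$ to $a$, $S_c$ to $b$ and $S_a$ to $c$ is a
    solution.

    So no part is shared, and each part kills at most one part of each other
    agent. Consider the $27$ triples $(P,Q,R)$ of parts of $a$, $b$ and $c$, and
    the three conditions
    \[
        \text{$Q$ kills $P$}, \qquad \text{$R$ kills $Q$}, \qquad
        \text{$P$ kills $R$}.
    \]
    If a triple satisfies none of them, then $P \setminus Q$, $Q \setminus R$
    and $R \setminus P$ form a solution. Each condition holds for at most $9$
    triples. Each must therefore hold for exactly $9$, with no triple satisfying
    two. In particular, every $R$ kills some $Q$, and every $Q$ kills some $P$.
    This produces a triple that satisfies the first two conditions, a
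    contradiction.
\end{proof}

For the rest of the section, let $n \ge 4$ and suppose that there is no
solution. When the items in $X$ have been assigned, a part $P$ of agent $i$ is
\emph{alive} if $X$ does not kill it. Its \emph{slack} is then $\sigma - w_i(P
\cap X)$. The \emph{capacity} of $i$ is the total slack of her alive parts,
initially $n\sigma$. Assigning a further set $S$ lowers her capacity by at most
$w_i(S)$, and by at most $\sigma$ if $S$ lies inside one of her parts.

A \emph{state} assigns disjoint accepted sets to $k \le n-1$ agents, subject to
one condition: for every waiting agent, each assigned set is either rejected by
her or contained in one of her parts. Each assigned set thus costs a waiting
agent less than $\sigma+1$ in capacity. For $1 \le k \le n-2$, her capacity
exceeds
\begin{equation}\label{eq:capacity}
    n\sigma - k(\sigma+1) \ge (n-k-1)\sigma.
\end{equation}
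Consequently, in every state with $k \le n-2$, each waiting agent has at least
$n-k$ alive parts. If $k = n-2$, her capacity exceeds $\sigma$.

An agent who loses a set from inside one of her own parts saves one unit of
capacity, which is exactly what the last agent needs. The next lemma shows that
such a saving can always be passed on to the last agent.

\begin{lemma}\label{lem:inside}
    In no state does an assigned set lie inside a part of a waiting agent.
\end{lemma}

\begin{proof}
    Otherwise, choose such a state with $k$ maximal, and let $z$ be the waiting
    agent in question. If $k = n-1$, the capacity of $z$ exceeds $n\sigma -
    \sigma - (n-2)(\sigma+1) = 0$. She then has an alive part, whose remainder
    completes a solution.

    If $k \le n-2$, let $d \ne z$ be another waiting agent. Take the remainders
    of $n-k$ alive parts of $d$, and join each waiting agent to those she
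    accepts. By \cref{lem:matching} there is a non-empty envy-free matching, and
    it matches $d$. If $z$ is unmatched, assign all matched sets. This gives a
    larger state in which $z$ is still waiting. If $z$ is matched, assign all
    matched sets except that of $d$. This gives a larger state in which $d$ is
    waiting and the new set of $z$ lies inside a part of $d$. Both cases
    contradict the maximality of $k$.
\end{proof}

Call a set \emph{private} to agent $d$ if it lies inside a part of $d$, is
accepted by $d$, and is rejected by all other agents. A \emph{run} assigns
disjoint sets to some of the agents, each set being private to its recipient.
Every run is a state, and deleting agents from a run leaves a run.

\begin{lemma}\label{lem:private}
    In a run that serves at most $n-2$ agents, every waiting agent has two alive
    parts whose remainders are private to her.
\end{lemma}

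\begin{proof}
    Let $r \ge 2$ agents be waiting, and take the remainders of $r$ alive parts
    of one of them, $d$. Suppose that at least $r-1$ of these are accepted by
    some other waiting agent. Then \cref{lem:matching} gives a non-empty
    envy-free matching between the other $r-1$ waiting agents and the
    remainders. Assigning the matched sets produces a state that contradicts
    \cref{lem:inside}. So two of the remainders are rejected by all other
    waiting agents.

    Let $S$ be either of the two. If a served agent accepted $S$, we could
    replace her set by $S$ and again contradict \cref{lem:inside}. Hence $S$ is
    private to $d$.
\end{proof}

\begin{proof}[Proof of \cref{thm:existence}]
    By \cref{lem:three}, we may assume that $\sigma \ge 2$ and that there is no
    solution. Fix an agent $z$. By \cref{lem:private} for the empty run, she has
    a part $R$ that is private to her. Call a part $F$ of another agent
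    \emph{heavy} if $w_z(F \cap R) > \sigma$. As $w_z(R) = 2\sigma+1 \le
    3\sigma$, each agent has at most two heavy parts. We use the following fact
    three times.
    \begin{quote}
        $(*)$ If a run avoids $R$ and serves all agents except $z$ and $a$, then
        $a$ has two heavy parts, these are precisely her alive parts, and their
        remainders are private to her.
    \end{quote}
    To see this, note that if an alive part $F$ of $a$ were not heavy, we could
    give its remainder to $a$ and $R \setminus F$ to $z$. So every alive part is
    heavy, and $(*)$ follows from \cref{lem:private}.

    Fix an agent $e \ne z$. Assign $R$ to $z$, use \cref{lem:private} to serve
    the other agents except $e$ one by one, and then delete $z$. This gives a
    run $\cR$ that avoids $R$ and assigns a set $B_d$ to each of the $\sigma$
    agents $d \notin \{e,z\}$. By $(*)$, the alive parts of $e$ are her heavy
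    parts $F_1$ and $F_2$. By \eqref{eq:capacity}, their total slack is $\sigma
    + \theta$ for some $\theta > 0$. Writing $t_d = w_e(B_d \cap (F_1 \cup
    F_2))$, we have
    \begin{equation}\label{eq:total}
        \sum_d t_d = 2\sigma - (\sigma+\theta) = \sigma - \theta.
    \end{equation}
    We show that $t_d < 1-\theta$ for every $d$. Then \eqref{eq:total} gives
    $\sigma - \theta < \sigma - \sigma\theta$, which is impossible.

    Fix $d$. Let $\cR'$ be the run $\cR$ with $d$ deleted, and let $X$ be the set
    of items it assigns. In $\cR'$, the parts $F_1$ and $F_2$ have total slack
    $\sigma + \theta + t_d$. Adding the assignment of $R$ to $z$ gives a run in
    which only $d$ and $e$ are waiting. By \cref{lem:private}, there are two
    disjoint sets $B, B'$ private to $d$ and a set $C$ private to $e$, all of
    which avoid $X \cup R$.

    First, add the assignment of $B$ to $d$ to the run $\cR'$. By $(*)$, agent
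    $z$ rejects $F_j \setminus (X \cup B)$ for $j = 1,2$. This set contains $F_j
    \cap R$, which she values above $\sigma$. Hence $w_z(F_j \setminus (X \cup R
    \cup B)) < 1$. The same holds for $B'$. Since $B$ and $B'$ are disjoint,
    \begin{equation}\label{eq:outside}
        w_z(F_j \setminus (X \cup R)) < 2 \le \sigma \qquad (j = 1,2).
    \end{equation}

    Next, add instead the assignment of $C$ to $e$. By $(*)$, the remainder $Q$
    of a heavy part of $d$ is private to $d$. It avoids $X$ and kills $R$.

    Finally, add to $\cR'$ only the assignment of $Q$ to $d$. In this run the
    capacity of $z$ exceeds $\sigma$, and none of it comes from $R$. Suppose that
    $F_j$ is alive. By \eqref{eq:outside}, giving its remainder to $e$ leaves $z$
    with positive capacity, so there is a solution. Thus neither $F_1$ nor $F_2$
    is alive, which means that $w_e(Q) > \sigma + \theta + t_d$. Since $e$
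    rejects $Q$, we get $t_d < 1-\theta$, as required.
\end{proof}

For every $n \ge 2$, some instance admits no ratio above $2/3$
\cite[Theorem~3.3]{Hummel}. The case of three agents is therefore settled.

\begin{corollary}
    For three agents with hereditary set system valuations, the best possible
    MMS guarantee is exactly $2/3$.
\end{corollary}

\section{An Approximation Algorithm}\label{sec:approximation}

Throughout this section, $\rho$ is given by \eqref{eq:rho}. We first show that
efficient algorithms cannot do better than $\rho$. The construction uses one
large independent set, which supplies a valid answer to nearly every query but
is too small to serve all the agents.

\begin{theorem}\label{thm:queries}
    Let $n \ge 2$, let $\beta, \epsilon \in (0,1]$, and let $q \ge
    4/(\epsilon\rho)$ be an integer. Consider a randomised algorithm that makes
    at most $k$ queries to an oracle of accuracy $\beta$. There are an instance
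    with $n$ identical agents and $nq$ items of weight one, and an oracle for it,
    on which the algorithm returns a $(1+\epsilon)\rho$-approximate MMS
    allocation with independent bundles with probability at most
    \[
        (k+1)\,n\,e^{-\epsilon^2 q/48} + 2^{-\rho q}.
    \]
\end{theorem}

\begin{proof}
    Let $\delta = \epsilon/4$ and $a = \lceil (1+\delta)\rho q \rceil$. Since
    $\rho \le 2/3$, we have $a \le q$. Fix a set $U$ of $na$ items. Let $\cF_0$
    consist of the subsets of $U$ and all sets of at most $a$ items, and let
    $v_0$ be the corresponding valuation. For each bundle $B$, fix a largest
    subset $T_0(B) \in \cF_0$ of $B$.

    Place each item independently and uniformly in one of $n$ sets
    $P_1,\dots,P_n$. Let $\cF$ consist of $\cF_0$ and all subsets of the sets
    $P_j$, and let $v$ be the corresponding valuation. The oracle returns
    $T_0(B)$ if $v_0(B) \ge \beta v(B)$, and an optimal subset otherwise.

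    If $|B| \le a$, then $v_0(B) = v(B)$. If $|B| > a$, then $v_0(B)$ is at least
    both $a$ and $|B \cap U| \ge |B| - nq + na$. Averaging the two bounds gives
    \[
        v_0(B) \ge \Bigl(1-\frac{\beta}{n}\Bigr)a
        + \frac{\beta}{n}\bigl(|B| - nq + na\bigr)
        = \beta\Bigl(\frac{|B|}{n} + \frac{a}{\rho} - q\Bigr)
        \ge \beta\Bigl(\frac{|B|}{n} + \delta q\Bigr).
    \]
    So the oracle returns $T_0(B)$ unless $|B \cap P_j| > |B|/n + \delta q$ for
    some $j$. For a fixed $B$, this has probability at most $ne^{-\delta^2q/3}$
    by the Chernoff bound. Similarly, except with probability at most
    $ne^{-\delta^2q/3}$, every $P_j$ has at least $(1-\delta)q$ items. In that
    case the common MMS $\mu$ satisfies
    \[
        (1+\epsilon)\rho\mu \ge (1+4\delta)(1-\delta)\rho q
        \ge (1+2\delta)\rho q > a.
    \]

    Fix the random choices of the algorithm, and run it with the answers
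    $T_0(B)$. Its queries and its output $(A_1,\dots,A_n)$ do not depend on the
    sets $P_j$. Except with probability at most $(k+1)ne^{-\delta^2q/3}$, the
    true oracle gives the same answers and $(1+\epsilon)\rho\mu > a$. If the
    output is a partial allocation, then $|A_i \cap U| \le a$ for some $i$.
    Success then requires that $|A_i| > a$ and that $A_i$ lies inside some
    $P_j$, which has probability at most $n^{-a} \le 2^{-\rho q}$. Averaging
    over the random choices and the sets $P_j$ gives the required instance.
\end{proof}

For $\beta = 1$, the restriction to independent bundles is immaterial, as $n$
further queries reduce any allocation to independent bundles of the same values.
The theorem thus applies to all algorithms with exact oracles.

To approach $\rho$ from below, we must let a divider create enough bundles that
meet her target $x$. A greedy choice may overshoot $x$ by nearly a whole item.
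This is harmless if that item is light, so the difficulty lies in bundles that
consist only of heavy items. These have bounded size, and we pack them by local
search.

A \emph{packing} in a set family $\cC$ is a subfamily of pairwise disjoint sets.
It is \emph{$t$-optimal} if, for no $j \le t$, a larger packing can be obtained
by removing $j$ of its members and adding $j+1$ members of $\cC$. The next lemma
says that a $t$-optimal packing is as large as if there were no overshoot. In
our application, the sets $Q_j$ come from an unknown MMS partition, and
$\lambda_j$ is the weight that $Q_j$ can afford to lose.

\begin{lemma}\label{lem:packing}
    Let $0 < \gamma < 1$, $\lambda > 0$ and $x = (1-\gamma)\lambda$. Let $K \ge
    2$ be an integer, $D = \lceil 2/\gamma^2 \rceil$ and $t = K^{D+1}$. Consider
    items with weights $0 < w(g) < x$, and a family $\cC$ of sets that are
    inclusion-minimal with weight at least $x$. Let $Q_j$, $j \in J$, be disjoint
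    sets of at most $K$ items each, and let $\lambda_j \le \lambda$ be real
    numbers. Suppose that every $Z \subseteq Q_j$ with $w(Q_j \setminus Z) \le
    \lambda_j$ contains a member of $\cC$. Then every $t$-optimal packing $\cS$
    in $\cC$ satisfies
    \[
        \lambda|\cS| \ge \sum_{j \in J} \lambda_j.
    \]
\end{lemma}

\begin{proof}
    Discard the indices with $\lambda_j < 0$. Also discard each index $j$ for
    which $Q_j$ contains a member of $\cS$, together with the members it
    contains. As $\lambda_j \le \lambda$, it suffices to prove the inequality for
    what remains, which we still call $J$ and $\cS$. By minimality, every $S \in
    \cS$ now satisfies $w(S) < 2x$ and $w(S \cap Q_j) < x$ for all $j \in J$.

    A subfamily $\cZ \subseteq \cS$ \emph{opens} $j$ if the items of $Q_j$
    covered by $\cS \setminus \cZ$ weigh at most $\lambda_j$. The other items of
    $Q_j$ then contain a member of $\cC$, which also avoids the discarded
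    members. By $t$-optimality,
    \begin{equation}\label{eq:local}
        \text{a subfamily $\cZ$ with $|\cZ| \le t$ opens at most $|\cZ|$ indices.}
    \end{equation}

    \emph{Ladders.} A \emph{ladder} is a subfamily $\cX \subseteq \cS$, divided
    into at most $D$ possibly empty layers $\cX_1, \cX_2, \dots$, with an
    injection $\pi : \cX \to J$ such that $\cX_{<b} \cup \{S\}$ opens $\pi(S)$
    for every $S \in \cX_b$. Here $\cX_{<b}$ is the union of the layers before
    $\cX_b$. We claim that
    \begin{equation}\label{eq:ladder}
        \text{a ladder $\cX$ opens no index outside $\pi(\cX)$.}
    \end{equation}
    Suppose that it opens such an index $j$. Put into $\cZ$ the members of $\cX$
    that meet $Q_j$. Whenever $S$ is put into $\cZ$, add the members of earlier
    layers that meet $Q_{\pi(S)}$. Each $Q_{j'}$ meets at most $K$ members, so
    $|\cZ| \le K + K^2 + \dots + K^D \le t$. But $\cZ$ opens $j$ and every index
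    in $\pi(\cZ)$, contradicting \eqref{eq:local}.

    We build a ladder with $D$ layers as follows. Given $\cX_{<b}$, call an index
    $j \notin \pi(\cX_{<b})$ \emph{near} if it is opened by $\cX_{<b} \cup \{S\}$
    for some $S \in \cS \setminus \cX_{<b}$. By \eqref{eq:ladder}, the same $S$
    cannot do this for two near indices. Choose one such $S$ for each near index
    $j$, set $\pi(S) = j$, and let $\cX_b$ consist of the chosen sets.

    Some layer $\cX_a$ has at most $|\cS|/D$ members. From now on, let $\cX =
    \cX_{<a}$ and $\cY = \cS \setminus \cX$, and let $Y$ be the set of items
    covered by $\cY$. Every index is of one of three kinds: \emph{matched}, if it
    lies in $\pi(\cX)$; near, if it lies in $\pi(\cX_a)$; and \emph{far}
    otherwise.

    \emph{Far indices.} Define a second additive weight function by
    \[
        f(g) = \frac{\lambda\, w(g)}{\lambda + w(g)} \ge \frac{w(g)}{2}.
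    \]
    Let $S \in \cY$, and let $h < x$ be the least weight of an item in $S$. By
    minimality $w(S) < x + h$, so
    \begin{equation}\label{eq:set}
        f(S) \le \lambda\,\frac{x+h}{\lambda+h} \le \lambda\,\frac{2x}{\lambda+x}
        \le \Bigl(1-\frac{\gamma}{2}\Bigr)\lambda.
    \end{equation}
    Now let $j$ be far. By \eqref{eq:ladder}, $w(Y \cap Q_j) > \lambda_j \ge 0$.
    Let $h$ be the greatest weight of an item in $Y \cap Q_j$. Adding to $\cX$
    the member of $\cY$ that contains this item does not open $j$. Hence $w(Y
    \cap Q_j) > \lambda_j + h$, and
    \begin{equation}\label{eq:far}
        f(Y \cap Q_j) \ge \lambda\,\frac{\lambda_j+h}{\lambda+h} \ge \lambda_j.
    \end{equation}

    \emph{Matched indices.} For a matched index $j$, let $e_j = \lambda -
    \lambda_j + w(Y \cap Q_j) \ge 0$, and let $E$ be the sum of these numbers.
    Since $f \ge w/2$ and $\lambda_j \le \lambda$,
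    \begin{equation}\label{eq:matched}
        \lambda_j \le \lambda - e_j/2 + f(Y \cap Q_j).
    \end{equation}
    We show that $E \ge \gamma^2\lambda|\cX|$. Call $S \in \cX$ \emph{idle} if it
    avoids $Q_{\pi(S')}$ for every $S'$ in a later layer of $\cX$, and let $I$ be
    the number of idle members. If $S$ is idle, then $\cX \setminus \{S\}$ is
    still a ladder. By \eqref{eq:ladder} it does not open $j = \pi(S)$, so $w(Y
    \cap Q_j) + w(S \cap Q_j) > \lambda_j$. This gives $e_j > \lambda - x =
    \gamma\lambda$. Hence $\gamma\lambda I \le E$.

    For any $S \in \cX_b$ with $b < a$, the ladder $\cX_{<b}$ does not open $j =
    \pi(S)$. So $\lambda - e_j$ is less than the weight of the items of $Q_j$
    that are covered by the layers $b, \dots, a-1$. Sum these inequalities over
    $S \in \cX$. A member $S'$ of $\cX$ contributes only through its items in
    sets $Q_{\pi(S)}$ with $S$ in the same or an earlier layer. If $S'$ is not
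    idle, these items form a proper subset of $S'$ and weigh less than $x$. If
    $S'$ is idle, they weigh less than $2x$. Therefore $\lambda|\cX| - E \le
    x|\cX| + xI$, and
    \[
        \gamma\lambda|\cX| \le E + xI \le E + \frac{1-\gamma}{\gamma}E
        = \frac{E}{\gamma}.
    \]

    Finally, add up \eqref{eq:matched} for the matched indices, \eqref{eq:far}
    for the far ones, and $\lambda_j \le \lambda$ for the near ones. Using
    \eqref{eq:set} and $1/D \le \gamma^2/2$, we obtain
    \[
        \sum_{j \in J}\lambda_j
        \le \lambda|\cX| - \frac{E}{2} + f(Y) + \lambda|\cX_a|
        \le \lambda\Bigl(\Bigl(1-\frac{\gamma^2}{2}\Bigr)|\cX|
        + \Bigl(1-\frac{\gamma}{2}\Bigr)|\cY| + \frac{|\cS|}{D}\Bigr)
        \le \lambda|\cS|. \qedhere
    \]
\end{proof}

Given $\epsilon \in (0,1)$ and $\beta$, we use the constants
\[
    \eta = \frac{1}{\lceil 3/\epsilon \rceil}, \qquad
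    \gamma = \frac{\eta}{1+\eta}, \qquad
    K = \Bigl\lceil \frac{1+1/\beta}{\eta} \Bigr\rceil + 2, \qquad
    t = K^{\lceil 2/\gamma^2 \rceil + 1}.
\]
\Cref{alg:bundles} creates the bundles of a divider. Its first phase creates
bundles that overshoot the target by at most $\eta x$, and its second phase packs
bundles of heavy items. Every bundle is a singleton of positive weight or a
subset of an oracle answer, and is therefore independent. In particular, no
separate independence test is needed. The algorithm for approximate oracles in
\cite{Hummel} requires one when $\beta < 2/3$.

\begin{algorithm}[t]
    \caption{Create $r$ disjoint independent bundles of weight at least $x$}
    \label{alg:bundles}
    \begin{algorithmic}[1]
        \REQUIRE The weights $w$ and oracle of one agent, items $M'$, a number
        $r$ and a target $x > 0$
        \STATE create the bundle $\{g\}$ for every $g \in M'$ with $w(g) \ge x$
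        \STATE $M_H = \{g \in M' : \eta x < w(g) < x\}$ and
        $M_L = \{g \in M' : w(g) \le \eta x\}$
        \REPEAT[Phase one]
            \STATE for every $Z \subseteq M_H$ with $|Z| \le K$, let $T_Z$ be the
            oracle's answer to $Z \cup M_L$
            \IF{$w(T_Z) \ge x > w(T_Z \cap M_H)$ for some $Z$}
                \STATE create a minimal bundle $B$ with $T_Z \cap M_H \subseteq B
                \subseteq T_Z$ and $w(B) \ge x$
                \STATE remove the items of $B$ from $M_H$ and $M_L$
            \ENDIF
        \UNTIL{no bundle was created in this pass}
        \STATE for every $Z$ with $w(T_Z) \ge x$ in the last pass, put into $\cC$
        a minimal subset of $T_Z \cap M_H$ of weight at least $x$
        \COMMENT{Phase two}
        \STATE find a $t$-optimal packing $\cS$ in $\cC$, and create its members
        as bundles
        \RETURN $r$ of the created bundles, or \textsc{Failure} if there are fewer
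        than $r$
    \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:bundles}
    For fixed $\epsilon$ and $\beta$, \cref{alg:bundles} runs in polynomial time.
    Suppose that the agent has MMS $\mu$ and that $0 < x \le (1-2\eta)\rho\mu$.
    Suppose also that $M'$ is obtained from $M$ by removing $k < n$ sets, each of
    weight less than $x$. Then the algorithm does not fail for $r = n-k$.
\end{lemma}

\begin{proof}
    Phase one has at most $m+1$ passes, each with $m^{O(K)}$ queries. A
    $t$-optimal packing is reached from the empty one by at most $m$
    improvements, each found by exhaustive search in time $m^{O(Kt)}$.

    For the second claim, let
    \[
        \lambda = \begin{cases}
            (1+\eta)x & \text{if } n \ge 1/\eta, \\
            (1-1/n)(1+\eta)x & \text{if } n < 1/\eta.
        \end{cases}
    \]
    In both cases $\lambda \le (1 - 1/n + 2\eta)x$. Since $\rho \le 1$,
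    \[
        \mu \ge \frac{(1+2\eta)x}{\rho} \ge \frac{x}{\rho} + 2\eta x
        \ge \frac{x}{\beta} + \lambda.
    \]
    We can therefore choose disjoint independent sets $P_1,\dots,P_n$ that are
    inclusion-minimal with weight at least $x/\beta + \lambda$. By minimality,
    each has at most $K$ items of weight above $\eta x$.

    Suppose that $s$ bundles are created on line~1 and $p$ bundles in phase one.
    We must show that $|\cS| \ge n-s-k-p$, and may assume that this number is
    positive. Let $J$ index the sets $P_j$ that contain none of the items taken
    on line~1, so that $|J| \ge n-s$. A bundle from phase one contains an item of
    $M_L$ whose removal takes its weight below $x$. It thus weighs less than
    $(1+\eta)x$. Let $\ell_j$ be the weight that $P_j$ loses to these $p$ bundles
    and the $k$ removed sets. Then
    \begin{equation}\label{eq:loss}
        \sum_{j \in J} \ell_j \le (k+p)(1+\eta)x.
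    \end{equation}

    Let $M_H$ and $M_L$ have their final values, and put $Q_j = P_j \cap M_H$ and
    $\lambda_j = \lambda - \ell_j$ for $j \in J$. Suppose that $Z \subseteq Q_j$
    and $w(Q_j \setminus Z) \le \lambda_j$. The set $Z \cup (P_j \cap M_L)$ is
    independent and has weight at least $w(P_j) - \ell_j - \lambda_j \ge
    x/\beta$. Hence $w(T_Z) \ge x$. As phase one has ended, $w(T_Z \cap M_H) \ge
    x$, and so $Z$ contains a member of $\cC$.

    If $n \ge 1/\eta$, then $x = (1-\gamma)\lambda$. By \cref{lem:packing} and
    \eqref{eq:loss},
    \[
        |\cS| \ge \sum_{j \in J} \frac{\lambda - \ell_j}{\lambda} \ge n-s-k-p.
    \]
    If $n < 1/\eta$, then $k+p \le n-1$ gives $(k+p+1)\lambda \ge
    (k+p)(1+\eta)x$. By \eqref{eq:loss}, at most $k+p$ indices have $\ell_j >
    \lambda$. For each other index, $Q_j$ contains a member of $\cC$. So $\cC$ has
    a packing of size $n-s-k-p \le t$, and no smaller packing is $t$-optimal.
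\end{proof}

It remains to choose the targets without knowing the maximin shares. As in
\cite{LV,Hummel}, we start high and lower a target only after a failure.

\begin{theorem}\label{thm:algorithm}
    Fix $\epsilon \in (0,1)$ and $\beta \in (0,1]$. Under hereditary set system
    valuations with an oracle of accuracy $\beta$, a
    $(1-\epsilon)\rho(n,\beta)$-approximate MMS allocation with independent
    bundles can be found in time polynomial in the size of the instance. With
    exact oracles, the ratio is $(1-\epsilon)n/(2n-1)$.
\end{theorem}

\begin{proof}
    An agent with $u_i = 0$ has $\mu_i = 0$ by \cref{lem:estimate}, and we serve
    her with the empty bundle. For every other agent, set $x_i = mu_i \ge \mu_i$.
    Run the lone divider algorithm of \cref{sec:divider}, with \cref{alg:bundles}
    creating the bundles. If it fails for a divider $i$, multiply $x_i$ by
    $1-\eta$ and restart the lone divider algorithm.

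    When $i$ is the divider and $k$ agents have been served, each of the $k$
    assigned bundles has $w_i$-weight less than $x_i$. By \cref{lem:bundles}, a
    failure implies that $x_i > (1-2\eta)\rho\mu_i$. Hence, at all times,
    \[
        x_i \ge (1-\eta)(1-2\eta)\rho\mu_i \ge (1-\epsilon)\rho\mu_i.
    \]
    Initially $x_i \le m\mu_i$, and $\rho \ge \beta/2$, so each target is lowered
    $O(\eta^{-1}\log(2m/\beta))$ times. Each attempt has at most $n$ rounds and
    takes polynomial time. In the last attempt, every agent with $u_i > 0$
    receives an independent bundle of weight at least $x_i$.
\end{proof}

\section{Entitled Hereditary Set System Valuations}\label{sec:entitled}

Under the \emph{entitled} valuations of \cite{Hummel}, each agent $i$ has her own
hereditary family $\cF_i$, and the families form a chain under inclusion. The
algorithm carries over when the order of this chain is known.

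\begin{corollary}\label{cor:entitled}
    \Cref{thm:algorithm} holds under entitled hereditary set system valuations,
    given an ordering of the agents with $\cF_1 \subseteq \dots \subseteq \cF_n$.
    Each agent $i$ receives a member of $\cF_i$.
\end{corollary}

\begin{proof}
    In each round, let the divider be the first waiting agent in the ordering.
    Her bundles are then independent for all waiting agents. \Cref{lem:bundles}
    involves only the family of the divider and her weights for the removed sets,
    so the proof of \cref{thm:algorithm} is unchanged.
\end{proof}

\section{Constrained Fair Allocation}\label{sec:constraints}

Suppose that agents have additive values but may only receive \emph{feasible}
bundles, and that subsets of feasible bundles are feasible. Taking the feasible
bundles as the independent sets gives an instance of our model in which no
maximin share is smaller. Since all our allocations have independent bundles,
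they are feasible and keep their guarantees. We consider the three types of
constraints treated in \cite{Hummel}.

Under \emph{conflicting items} constraints \cite{HH}, the feasible bundles are
the independent sets of a graph on the items, and every item must be allocated.

\begin{corollary}
    If $n \ge 3$ and $n$ exceeds the maximum degree of the conflict graph, there
    is a complete and feasible $(n-1)/(2n-3)$-approximate MMS allocation.
\end{corollary}

\begin{proof}
    Apply \cref{thm:existence}. Each leftover item has fewer than $n$ neighbours,
    so the leftover items can be added one by one to bundles that contain none of
    their neighbours.
\end{proof}

Under \emph{interval scheduling} constraints \cite{LLZ}, the items are jobs with
release times, deadlines and processing times. A bundle is feasible if its jobs
can be scheduled on one machine without overlap or preemption.

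\begin{corollary}
    Under interval scheduling constraints, a feasible
    $(n-1)/(2n-3)$-approximate MMS allocation exists for every $n \ge 3$. For
    every fixed $\epsilon > 0$, a feasible $(1/3-\epsilon)$-approximate MMS
    allocation can be found in polynomial time.
\end{corollary}

\begin{proof}
    Existence follows from \cref{thm:existence}. For every fixed $\delta > 0$, a
    feasible set of jobs with at least a $1/2-\delta$ fraction of the maximum
    weight can be found in polynomial time \cite{BarNoy}. Apply
    \cref{thm:algorithm} with $\beta = 1/2-\delta$, for which $\rho >
    \beta/(1+\beta) \ge 1/3 - \delta$.
\end{proof}

Under \emph{budget} constraints, items have sizes, and a bundle is feasible for
an agent if its total size is within her budget.

\begin{corollary}
    Under budget constraints, a feasible $(1/2-\epsilon)$-approximate MMS
    allocation can be found in polynomial time for every fixed $\epsilon > 0$.
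\end{corollary}

\begin{proof}
    Sorting the agents by budget orders their feasible families by inclusion. The
    approximation scheme for the knapsack problem \cite{IK} is an oracle of
    accuracy $1-\delta$ for any fixed $\delta > 0$. Apply \cref{cor:entitled},
    noting that $\rho > (1-\delta)/2$.
\end{proof}

\section{Conclusion}

The ratio $n/(2n-1)$ is the threshold for efficient algorithms with exact
oracles. It is not the threshold for existence for any $n \ge 3$.

The main open problem is the optimal existence guarantee for $n \ge 4$, which
lies between $(n-1)/(2n-3)$ and $2/3$. It is $2/3$ for two and three agents, and
we know of no instance that rules out $2/3$ in general. We have not proved any
constant above $1/2$ for all $n$. \Cref{lem:inside} passes one unit of saved
capacity to the last agent, whereas a constant improvement along these lines
would need a saving linear in $n$. By \cref{thm:queries}, no such improvement
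could be attained with polynomially many oracle queries.

On the algorithmic side, the exponent of our running time grows very quickly as
$\epsilon$ decreases. We do not know whether this can be avoided, or whether the
ratio $1/2$ itself can be attained in polynomial time when $n$ is part of the
input.

\end{document}
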